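\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\sltwo}{{\mathfrak{sl}_2}}
\newcommand{\W}{{\mathbb W}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\title{Dynamical Weyl groups and twisted flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Etingof and Varchenko that
the dynamical Weyl group operators of a symmetrizable Kac-Moody
algebra, classical or quantum, satisfy the braid relations. It rests
on one identity for $U_q(\sltwo)$: a dynamical reflection intertwines
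the flips of two tensor factors, twisted by Cartan elements. The same
identity yields the compatibility of the dynamical difference
equations with the trigonometric KZ and qKZ equations.
\end{abstract}

\maketitle

\section{Introduction}

Dynamical Weyl groups were introduced in 2000, by Tarasov and
Varchenko \cite{TV} for simple Lie algebras, and by Etingof and
Varchenko \cite{EV} for a symmetrizable Kac-Moody algebra $\g$ and its
quantization $U_q(\g)$. They attach to each simple reflection $s_i$ an
operator $\A_{s_i}(\la)$, which depends on a weight $\la$ and acts in
every locally finite module. The main theorem of \cite{EV} says that
these operators satisfy the braid relations, and so give an action of
the braid group on vector valued functions of $\la$. Our purpose is to
prove this theorem more simply, in the same generality.

The proof in \cite{TV,EV} interprets a product of the operators
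$\A_{s_i}$ as the restriction of an intertwiner
$M_\la\to M_\mu\otimes V$ to a Verma submodule. It requires the
existence of such intertwiners at large dominant integral weights,
and the quantum Verma identities. A second proof goes through the
extremal projector and the Zhelobenko cocycle \cite{AST,Zh,KO};
see also \cite{KS}. In type $A$, Dalipi and Felder \cite{DF} obtain
the braid relations from the Yang-Baxter equation by Howe duality.
For quantum loop algebras, Okounkov and Smirnov \cite{OS} and Zhu
\cite{Zhu} build the operators from solutions of the ABRR equation
\cite{ABRR}.

Our proof needs none of these constructions, and no R-matrix. Let
$\tau_\la:U\otimes V\to V\otimes U$ be the {\bf twisted flip}
$u\otimes v\mapsto v\otimes q^{2\la}u$. Although it is not a
homomorphism of modules, one has
$$
\A_{s_i}(\la)\,\tau_\la=\tau_{s_i\la}\,\A_{s_i}(\la).
$$
It is enough to check this for $\g=\sltwo$ and $\dim U=2$, where it
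takes a few lines. Hence the product of the operators $\A_{s_i}$ along
a word which is trivial in the Weyl group commutes with $\tau_\la$.
A comparison of top degree terms shows that such a product is a scalar
on each weight space, and the scalar can be read off from one vector.
Intertwiners appear only in rank one, and only to match our operators
with those of \cite{EV}.

The identity also shortens the proof of the final theorem of
\cite{EV}, that the dynamical difference equations are consistent and
commute with the trigonometric KZ and qKZ equations. Indeed, a qKZ
operator is a product of module homomorphisms and one twisted flip.
This remark replaces the affine intertwiners, the fusion matrices, and
the theorems of \cite{TK,FR} which are used in \cite{EV}. The results
of \cite{EV} on trace functions and on the operator $Q(\la)$ are not
discussed here.

The closest precedent for our method is \cite{OS}, where difference
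operators are determined from the fact that they commute with qKZ;
see also \cite{Zhu}. In fact, after composition with the braiding,
our identity becomes a commutation relation of this kind, with the
ABRR operator $\R^{21}(q^{2\la}\otimes 1)$. In that form it is a
consequence of the theory of \cite{EV,ABRR}. What we add is that the
R-matrix can be removed from it, that it then has a direct proof, and
that the braid relations in all locally finite modules follow.
For the last step we use the tensor product of a highest and a lowest
weight vector as a universal weight vector, an idea which comes from
\cite{PRV} and \cite{Lu2}, Chapter 23.

The paper is arranged in the following way.

In Section 2 we fix notation and list the textbook facts that we use.

In Section 3 we compute the operator for $U_q(\sltwo)$ and prove the
main identity.

In Section 4 we prove the braid relations.

In Sections 5 and 6 we treat the KZ and qKZ equations and the
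dynamical difference equations.

\section{Preliminaries}

\subsection{Quantized Kac-Moody algebras}

Our conventions are those of \cite{EV}. Let $\g$ be a symmetrizable
Kac-Moody algebra with Cartan subalgebra $\h$, simple roots
$\alpha_i$, simple coroots $h_i$, and Weyl group $\W$. We identify
$\h^*$ with $\h$ by an invariant form such that
$(\la,\alpha_i)=d_i\la(h_i)$, where the $d_i$ are positive integers,
not necessarily minimal.

Let $q=e^{\hbar/2}$, where $\hbar\notin\pi\sqrt{-1}\,\mathbb Q$, and
let $q^x=e^{\hbar x/2}$, $q_i=q^{d_i}$,
$[x]=[x]_q=(q^x-q^{-x})/(q-q^{-1})$. The Drinfeld-Jimbo algebra
$U_q(\g)$ is generated by grouplike elements $q^h$, $h\in\h$, and
elements $e_i,f_i$ of weights $\alpha_i,-\alpha_i$. One has
$[e_i,f_j]=\delta_{ij}[h_i]_{q_i}$ and
$$
\Delta(e_i)=e_i\otimes q_i^{h_i}+1\otimes e_i,\qquad
\Delta(f_i)=f_i\otimes 1+q_i^{-h_i}\otimes f_i.
$$
We also allow $\hbar=0$; then $q=1$, $[x]=x$, and $U_q(\g)=U(\g)$.
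The subalgebras generated by the $e_i$ and by the $f_i$ are denoted by
$U^+$ and $U^-$.

Put $e_i^{(n)}=e_i^n/[n]_{q_i}!$ and $f_i^{(n)}=f_i^n/[n]_{q_i}!$,
and let both be zero for $n<0$. For $\g=\sltwo$ we omit the index $i$
and identify a weight with its value on $h$. The $q$-binomial theorem
gives
\begin{equation}\label{coprod}
\begin{split}
\Delta(e^{(n)})&=\sum_{a+b=n}q^{ab}\,e^{(a)}\otimes e^{(b)}q^{ah},\\
\Delta(f^{(n)})&=\sum_{a+b=n}q^{ab}\,f^{(a)}q^{-bh}\otimes f^{(b)}.
\end{split}
\end{equation}

\subsection{Locally finite modules}

A module $V$ is {\bf locally finite} if it is the sum of its weight
spaces $V[\nu]$ with integral $\nu$, and all $e_i,f_i$ act locally
nilpotently. This class is closed under direct sums and tensor
products. It contains the integrable modules in category $\mathcal O$
and the loop representations of affine algebras.

We use three standard facts; see \cite{J}, Chapters 2 and 5, and
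\cite{Lu1}. In (F2) and (F3), $\g$ is finite dimensional.

\medskip
(F1) A locally finite $U_q(\sltwo)$-module is a direct sum of
irreducible modules $L_m$, $m\ge 0$. The module $L_m$ embeds in
$L_1^{\otimes m}$. It has a basis $v_0,\dots,v_m$, with $v_k$ of weight
$m-2k$, in which $fv_k=[k+1]v_{k+1}$ and $ev_k=[m-k+1]v_{k-1}$.

\medskip
(F2) For every dominant integral weight $\La$ there is a finite
dimensional module $L_\La$, generated by a highest weight vector of
weight $\La$ whose annihilator in $U^-$ is
$\sum_iU^-f_i^{\La(h_i)+1}$. Exchanging $e_i$ with $f_i$ and $h$ with
$-h$ gives the analogous module with lowest weight $-\La$.

\medskip
(F3) A finite dimensional $\g$-module is the value at $q=1$ of a
family of $U_q(\g)$-modules on the same graded space, in which the
matrix entries of $e_i,f_i$ are Laurent polynomials in $q$.

\section{The main identity}

\subsection{The operator $\A(x)$ for $U_q(\sltwo)$}

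We begin with the definition from \cite{EV}, Section 3.1. Let $V$ be a
locally finite $U_q(\sltwo)$-module, $v\in V[\nu]$, $\la$ a large
positive integer, and $\mu=\la-\nu$. Let $M_\mu$ be the Verma module
with generator $v_\mu$. There is a unique vector
$\phi\in M_\mu\otimes V$ of weight $\la$ which is killed by $e$ and in
which the coefficient of $v_\mu$ is $v$. By definition, $A(\la)v$ is
the coefficient of $f^{(\mu+1)}v_\mu$ in $f^{(\la+1)}\phi$. It is
continued as a rational function of $q^\la$ (of $\la$, if $q=1$), and
its unshifted form is
$$
\A(x)v=A(-x-1+\nu/2)v.
$$

Write $X_{a,b}=f^{(a)}e^{(b)}$.

\begin{lemma}\label{formula}
For $v\in V[\nu]$ one has
\begin{equation}\label{A}
\A(x)v=q^\nu\,[x+\nu/2]\sum_{a-b=\nu}
\frac{(-1)^b}{[x+(a+b)/2]}\,X_{a,b}\,v,
\end{equation}
\begin{equation}\label{vanish}
\sum_{a-b=\nu+1}(-1)^bX_{a,b}\,v=0.
\end{equation}
\end{lemma}

\begin{proof}
A vector $\sum_nf^{(n)}v_\mu\otimes y_n$ is killed by $e$ if and only if
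\begin{equation}\label{sing}
[\mu-n]\,q^hy_{n+1}=-ey_n,\qquad n\ge 0.
\end{equation}
Thus, in terms of $q$-binomial coefficients,
$$
\phi=\sum_b(-1)^bq^{-b(\nu+b+1)}\qbin{\mu}{b}^{-1}
f^{(b)}v_\mu\otimes e^{(b)}v.
$$
By (\ref{coprod}), the coefficient of $f^{(n)}v_\mu$ in
$f^{(\la+1)}\phi$ is
$$
y_n=\sum_{a-b=\la+1-n}(-1)^bq^{a(n-\mu+b)-b(\nu+b+1)}
\qbin{n}{b}\qbin{\mu}{b}^{-1}X_{a,b}\,v.
$$
For $n=\mu+1$ the power of $q$ is $q^\nu$, and the ratio of the
binomial coefficients is $[\mu+1]/[\mu+1-b]$. Substituting
$\mu+1=-x-\nu/2$, we get (\ref{A}).

For $n=\mu$ the sum is the left side of (\ref{vanish}). Now
$f^{(\la+1)}\phi$ is killed by $e$, and $y_0=0$ since $\la$ is large.
So (\ref{sing}) gives $y_1=\dots=y_\mu=0$.
\end{proof}

{\bf Remark.} For $q=1$ the operator was computed directly from the
definition in \cite{TV}. A sum of simple fractions similar to
(\ref{A}) appears in \cite{DF}.

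\medskip
The sum (\ref{A}) is finite, and it shows that $\A(x)$ commutes with
module homomorphisms. All identities below, applied to a given vector,
are identities of meromorphic functions, so it suffices to prove them
for generic values of the argument.

\subsection{The twisted flip for $U_q(\sltwo)$}

For locally finite modules $U,V$ define
$\tau_x=\tau_x^{U,V}:U\otimes V\to V\otimes U$ by
$\tau_x(u\otimes v)=v\otimes q^{xh}u$.

\begin{proposition}\label{flip2}
One has $\A(x)\,\tau_x=\tau_{-x}\,\A(x)$.
\end{proposition}

\begin{proof}
Since
$$
\tau_x^{U_1\otimes U_2,V}=
\tau_x^{U_2,V\otimes U_1}\,\tau_x^{U_1,U_2\otimes V},
$$
the modules $U$ for which the identity holds with every $V$ form a
class closed under tensor products. It is also closed under submodules
and direct sums. So by (F1) we may take $U=L_1$, with basis $u_+$ and
$u_-=fu_+$.

Let $u_\pm\otimes v$ have weight $\nu$, and let $a-b=\nu$. Put
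$Y^+_{a,b}=X_{a,b}$ and $Y^-_{a,b}=X_{a,b}+X_{a-1,b-1}$. Formulas
(\ref{coprod}) give
\begin{align*}
X_{a,b}(u_+\otimes v)&=q^{-a}\,u_+\otimes Y^+_{a,b}v+u_-\otimes X_{a-1,b}v,\\
X_{a,b}(v\otimes u_+)&=q^{b}\,Y^+_{a,b}v\otimes u_++X_{a-1,b}v\otimes u_-,\\
X_{a,b}(u_-\otimes v)&=q^{a}\,u_-\otimes Y^-_{a,b}v+u_+\otimes X_{a,b-1}v,\\
X_{a,b}(v\otimes u_-)&=q^{-b}\,Y^-_{a,b}v\otimes u_-+X_{a,b-1}v\otimes u_+.
\end{align*}
Therefore
$$
(X_{a,b}\tau_x-\tau_{-x}X_{a,b})(u_\pm\otimes v)
=(q^{\pm(x+b)}-q^{\mp(x+a)})\,Y^\pm_{a,b}v\otimes u_\pm.
$$
The coefficient on the right equals
$\pm q^{\mp\nu/2}(q-q^{-1})[x+(a+b)/2]$, so it cancels the denominator
in (\ref{A}). It remains to see that
$$
\sum_{a-b=\nu}(-1)^bY^\pm_{a,b}v=0.
$$
For the sign $+$ this is (\ref{vanish}), because $v$ has weight
$\nu-1$. For the sign $-$ the sum telescopes.
\end{proof}

\subsection{The twisted flip for any $\g$}

Now let $\g$ be arbitrary, and $\la\in\h^*$. The operator
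$\A_{s_i}(\la)$ on a locally finite module $V$ is defined as
$\A(\la(h_i))$ for the subalgebra $U_{q_i}(\sltwo)$ attached to
$\alpha_i$. It maps $V[\nu]$ to $V[s_i\nu]$. The twisted flip is
$$
\tau_\la(u\otimes v)=v\otimes q^{2\la}u
=q^{2(\la,\mu)}\,v\otimes u,\qquad u\in U[\mu].
$$

\begin{corollary}\label{flip}
One has $\A_{s_i}(\la)\,\tau_\la=\tau_{s_i\la}\,\A_{s_i}(\la)$.
\end{corollary}

\begin{proof}
Let $x=\la(h_i)$ and $\la'=\la-x\alpha_i/2$. Then
$q^{2\la}=q_i^{xh_i}q^{2\la'}$ and $q^{2s_i\la}=q_i^{-xh_i}q^{2\la'}$.
As $(\la',\alpha_i)=0$, the operator $q^{2\la'}\otimes 1$ commutes with
$U_{q_i}(\sltwo)$, and Proposition \ref{flip2} applies.
\end{proof}

\section{The braid relations}

\subsection{The main theorem}

For any word $\delta=(i_1,\dots,i_l)$, reduced or not, put
$$
\A_\delta(\la)=\A_{s_{i_1}}(s_{i_2}\cdots s_{i_l}\la)\cdots
\A_{s_{i_{l-1}}}(s_{i_l}\la)\,\A_{s_{i_l}}(\la).
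$$

\begin{thm}[\cite{EV}]\label{main}
Let $\g$ be a symmetrizable Kac-Moody algebra, and $V$ a locally finite
$U_q(\g)$-module, where $q=1$ is allowed.

(i) If $x=\la(h_i)$ and $n=\nu(h_i)$, then on $V[\nu]$
$$
\A_{s_i}(s_i\la)\A_{s_i}(\la)=(-1)^n\,
\frac{[x+n/2]_{q_i}}{[x-n/2]_{q_i}}.
$$
In particular, $\A_{s_i}(\la)$ is invertible for generic $\la$.

(ii) For a reduced decomposition $\delta$ of $w\in\W$, the operator
$\A_w(\la):=\A_\delta(\la)$ depends only on $w$.

Consequently, the formulas
$(s_i*\varphi)(\la)=\A_{s_i}(s_i\la)\varphi(s_i\la)$ define an action
of the braid group of $\g$ on meromorphic $V$-valued functions on
$\h^*$.
\end{thm}

{\bf Remark.} In \cite{EV} the theorem is first stated for the shifted
operators $A_{w,V}(\la)$ and the action $w\cdot\la=w(\la+\rho)-\rho$,
where $\rho(h_i)=1$. The two forms are equivalent, since
$\A_w(\la)=A_{w,V}(-\la-\rho+\nu/2)$ on $V[\nu]$, and
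$w\cdot(-\la-\rho+\nu/2)=-w\la-\rho+w\nu/2$.

\medskip
The theorem will be deduced from two lemmas.

\subsection{Closed words act by scalars}

Suppose that $q\ne 1$. Call $\la$ generic if
$q^{2(\la,\beta)}\notin q^{\Z}$ for all nonzero $\beta$ in the root
lattice. Such $\la$ are dense, and all $\A_\delta(\la)$ are defined at
them.

\begin{lemma}\label{scalar}
Let $\g$ be finite dimensional, $q\ne1$, and $\la$ generic. If
$s_{i_1}\cdots s_{i_l}=1$ in $\W$, then $Z=\A_\delta(\la)$ acts on
$V[\nu]$ by a scalar, which does not depend on $V$.
\end{lemma}

\begin{proof}
It is enough to show that every $v\in V[\nu]$ is an eigenvector of $Z$,
since this can be applied to direct sums of modules.

Choose dominant integral $\La,\La'$ with $\La-\La'=\nu$, so large that
$v$ is killed by
$$
I^-=\sum_iU^-f_i^{\La(h_i)+1}\quad\text{and}\quad
I^+=\sum_iU^+e_i^{\La'(h_i)+1}.
$$
By (F2), $I^-$ is the annihilator in $U^-$ of a highest weight vector
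$u\in L$ of weight $\La$, and $I^+$ is the annihilator in $U^+$ of a
lowest weight vector $u'\in L'$ of weight $-\La'$, where $L,L'$ are
finite dimensional. Since $e_iu=0$ and $f_iu'=0$, the vector
$$
\xi=(v,\ u\otimes u',\ u'\otimes u)\in
V\oplus(L\otimes L')\oplus(L'\otimes L)
$$
is killed by $I^-$ and $I^+$. Both $\xi$ and $Z\xi$ have weight $\nu$,
and $Z\xi$ lies in $U_q(\g)\xi=U^-U^+\xi$. Hence
$$
Z\xi=\sum_{|\beta|\le n}\ \sum_kF_{\beta k}E_{\beta k}\,\xi,
$$
where $F_{\beta k}\in U^-$ and $E_{\beta k}\in U^+$ have weights
$-\beta$ and $\beta$, and $|\beta|$ is the height of $\beta$. Take such
an expression with the least $n\ge 0$. We must show that $n=0$, so
suppose that $n>0$.

For $F\in U^-$ and $E\in U^+$ of weights $-\beta$ and $\beta$, the
coproduct gives
\begin{align*}
FE(u\otimes u')&=Fu\otimes Eu'+\cdots,\\
FE(u'\otimes u)&=q^{(\beta,\La+\La'-\beta)}\,Eu'\otimes Fu+\cdots,
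\end{align*}
where in the omitted terms the factor from $L$ has weight $\La-\gamma$
with $|\gamma|<|\beta|$. By Corollary \ref{flip},
$Z\tau_\la(u\otimes u')=\tau_\la Z(u\otimes u')$. Fix $\beta$ of height
$n$, and take the component of this equality in
$L'\otimes L[\La-\beta]$:
$$
\left(q^{2(\la,\La)+(\beta,\La+\La'-\beta)}-q^{2(\la,\La-\beta)}\right)
\sum_kE_{\beta k}u'\otimes F_{\beta k}u=0.
$$
The first factor is nonzero because $\la$ is generic. Thus
$$
\sum_kF_{\beta k}\otimes E_{\beta k}\in I^-\otimes U^++U^-\otimes I^+,
$$
and we may assume that in every term $FE\xi$ of height $n$ either
$E\in I^+$ or $F\in I^-$. In the first case the term vanishes. In the
second it equals $(FE-EF)\xi$, which is a sum of terms of smaller
height by the relations $[e_i,f_j]=\delta_{ij}[h_i]_{q_i}$. This
contradicts the choice of $n$.
\end{proof}

\subsection{Extremal vectors}

To find the scalar, we use vectors on which (\ref{A}) has only one
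term. Let $v$ be one of the vectors $v_0,v_m$ of the
$U_q(\sltwo)$-module $L_m$, let $v'$ be the other one, and let
$n=\pm m$ be the weight of $v$. Since $f^{(m)}v_0=v_m$ and
$e^{(m)}v_m=v_0$, we have
\begin{equation}\label{c}
\A(x)v=c_q(x,n)\,v',\qquad
c_q(x,n)=\begin{cases}q^n,&n\ge 0,\\[2pt]
(-q)^n\dfrac{[x+n/2]}{[x-n/2]},&n\le 0.\end{cases}
\end{equation}

The next lemma is well known, usually as a consequence of the quantum
Verma identities (\cite{Lu2}, Section 39.3). It has a direct proof.

\begin{lemma}\label{extremal}
Let $\g$ be finite dimensional of rank 2, and $\La$ a dominant integral
weight. There is a finite dimensional module with nonzero vectors
$v_y$ of weights $y\La$, $y\in\W$, such that whenever
$y^{-1}\alpha_i>0$,
$$
e_iv_y=0,\qquad v_{s_iy}=f_i^{(n)}v_y,\quad\text{where } n=(y\La)(h_i).
$$
\end{lemma}

\begin{proof}
If $v_y$ and $v_y'$ are such families for $\La$ and $\La'$, then
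$v_y\otimes v_y'$ is one for $\La+\La'$. Indeed, by (\ref{coprod}),
$f_i^{(n+n')}(v_y\otimes v_y')=f_i^{(n)}v_y\otimes f_i^{(n')}v_y'$.
The case $\La=0$ is trivial, so we may assume that $\La$ is
fundamental, say $s_2\La=\La$.

Then the orbit of $\La$ is a chain $\La>s_1\La>s_2s_1\La>\cdots$, and a
simple reflection either fixes an element of the chain or moves it to
a neighbor. Starting from the generator of $L_\La$, go down the chain
and define $v_y$, as a function of $y\La$, by the second formula of the
lemma. The chain has no cycles, so there is no consistency condition.
If $y^{-1}\alpha_i>0$, then $y\La+\alpha_i$ is $\W$-conjugate to
$\La+y^{-1}\alpha_i$, and hence is not a weight of $L_\La$. So
$e_iv_y=0$, and all $v_y$ are nonzero by (F1).
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Two reduced decompositions of $w$ are connected by braid moves
(\cite{Lu2}, 2.1.2), and each move involves a subalgebra of finite type
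and rank 2. So we may assume in (i) that $\g=\sltwo$, and in (ii) that
$\g$ is finite dimensional of rank 2 and $w$ is the longest element
$w_0$.

Let $q\ne 1$. By Lemma \ref{scalar}, $\A(-x)\A(x)$ acts on $V[n]$ by a
scalar, which can be computed in $L_{|n|}$. By (\ref{c}) it equals
$c_q(-x,-n)c_q(x,n)$, and this is (i).

Let $\delta,\delta'$ be the two reduced decompositions of $w_0$. By (i)
and Lemma \ref{scalar}, $\A_{\delta'}(\la)^{-1}\A_\delta(\la)$ acts on
$V[\nu]$ by a scalar independent of $V$. Write $\nu=y\La$ with $\La$
dominant, and take $v_y$ from Lemma \ref{extremal}. The roots
$s_{i_l}\cdots s_{i_{j+1}}\alpha_{i_j}$ attached to $\delta$ are the
positive roots, each taken once. So (\ref{c}) gives
$$
\A_\delta(\la)v_y=\prod_{\alpha>0}
c_{q_\alpha}\bigl((\la,\alpha^\vee),(\nu,\alpha^\vee)\bigr)\cdot v_{w_0y},
$$
where $\alpha^\vee=2\alpha/(\alpha,\alpha)$ and
$q_\alpha=q^{(\alpha,\alpha)/2}$. The same formula holds for $\delta'$.
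Hence the scalar is 1, which is (ii).

Finally, let $q=1$. By (F2), $U^+v$ and $U^-v$ are finite dimensional
for every $v\in V$, so every vector generates a finite dimensional
submodule. We deform this submodule by (F3) and let $\hbar\to0$ in (i)
and (ii), using (\ref{A}). \qed

\section{Applications to the KZ and qKZ equations}

\subsection{Loop representations}

From now on $\g$ is a simple Lie algebra with highest root $\theta$,
and we apply the above to its untwisted affine algebra $\tilde\g$. Let
$V_l=\bar V_l[z_l,z_l^{-1}]$, $l=1,\dots,N$, be loop representations
of $U_q(\tilde\g)$. This means that $\bar V_l$ is a finite dimensional
module, of level zero, over the quantum affine algebra without the
scaling element $d$, that $e_0$ and $f_0$ act on $V_l$ with the extra
factors $z_l$ and $z_l^{-1}$, and that $d=z_l\partial/\partial z_l$.
We allow fractional powers of $z_l$ to be adjoined.

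Let $\tilde\la$ be a weight of $\tilde\g$ with finite part $\la$ and
level $k$, and put $\kappa=k(\theta,\theta)/2$. Regarded as a Cartan
element, $\tilde\la$ acts on $V_l$ by
$$
\tilde\la^{(l)}=\la^{(l)}+\kappa z_l\frac{\partial}{\partial z_l}.
$$
On $V_1\otimes\cdots\otimes V_N$ the operator $\A_w(\tilde\la)$ is a
matrix of Laurent polynomials in $z_1,\dots,z_N$, depending only on
$\la$ and $k$. So it extends, together with Corollary \ref{flip}, to
the completion by power series in $z_2/z_1,\dots,z_N/z_{N-1}$.

\subsection{The qKZ equations ($q\ne1$)}

Let $\R_{ab}$ be the image in $V_a\otimes V_b$ of the universal
R-matrix. It is an invertible power series in $z_a/z_b$, and
$\R\Delta=\Delta^{op}\R$; see \cite{FR,EFK}. The trigonometric qKZ
operators are
$$
\nabla_l(\tilde\la)=\R_{l+1,l}\cdots\R_{N,l}\;q^{2\tilde\la^{(l)}}\,
\R_{l,1}^{-1}\cdots\R_{l,l-1}^{-1}.
$$

{\bf Remark.} The middle factor is $q^{2\la^{(l)}}$ times the shift
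$z_l\mapsto q^{2\kappa}z_l$. In the arXiv text of \cite{EV}, Section
8.8, $q^{\la}$ is printed in place of $q^{2\la}$. The latter is the
normalization whose classical limit is the KZ operator below.

\begin{thm}[\cite{EV}]\label{qKZ}
For every $w$ in the affine Weyl group,
$$
\A_w(\tilde\la)\nabla_l(\tilde\la)=\nabla_l(w\tilde\la)\A_w(\tilde\la).
$$
\end{thm}

\begin{proof}
Each ordering of the factors $V_1,\dots,V_N$ defines a module structure
on the same space, and $\R_{ab}$ is a homomorphism from the ordering
$(\dots,a,b,\dots)$ to the ordering $(\dots,b,a,\dots)$. Read
$\nabla_l(\tilde\la)$ from right to left. The inverse R-matrices move
$V_l$ to the first place. The factor $q^{2\tilde\la^{(l)}}$ is the
twisted flip $\tau_{\tilde\la}$ which moves it to the last place. The
remaining R-matrices return it to place $l$. The homomorphisms commute
with $\A_w(\tilde\la)$, and Corollary \ref{flip} applies to the flip.
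\end{proof}

\subsection{The KZ equations ($q=1$)}

Let $r=\sum_{\alpha>0}e_\alpha\otimes f_\alpha+\frac12\sum_px_p\otimes x_p$,
where $(e_\alpha,f_\alpha)=1$ and $x_p$ is an orthonormal basis of the
Cartan subalgebra of $\g$. The trigonometric KZ operators are
$$
\nabla_l(\tilde\la)=\tilde\la^{(l)}+\sum_{j\ne l}\varrho_{lj},\qquad
\varrho_{lj}=\frac{z_lr_{jl}+z_jr_{lj}}{z_l-z_j}.
$$
The tensor $\varrho$ has weight zero and defines the standard cobracket
of the loop algebra (see \cite{CP}). That is, for every vertex $i$ of
the affine Dynkin diagram,
\begin{equation}\label{cobr}
[\varrho,\,X\otimes1+1\otimes X]=
\frac{d_i}{2}(X\otimes h_i-h_i\otimes X),\qquad X=e_i,f_i.
\end{equation}

\begin{thm}[\cite{EV}]\label{KZ}
The identity of Theorem \ref{qKZ} holds for the KZ operators.
\end{thm}

\begin{proof}
We differentiate Proposition \ref{flip2}. For $\sltwo$, the tensor
$\sigma=f\otimes e+\frac14h\otimes h$ satisfies (\ref{cobr}) with
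$d_i=1$. Put $q=e^\varepsilon$. The matrices of $e,f$ in (F1) are even
in $\varepsilon$, so (\ref{cobr}) says that the ordinary flip
$V\otimes U\to U\otimes V$, followed by $1+2\varepsilon\sigma$, is a
homomorphism modulo $\varepsilon^2$. Its composition with $\tau_x$ is
$1+2\varepsilon(\sigma+\frac x2h\otimes1)$ modulo $\varepsilon^2$.
Hence at $q=1$
\begin{equation}\label{inf}
\A(x)\left(\sigma+\tfrac x2h\otimes 1\right)=
\left(\sigma-\tfrac x2h\otimes 1\right)\A(x).
\end{equation}

It suffices to prove the theorem for $w=s_i$. Apply (\ref{inf}) to the
subalgebra spanned by $e_i,f_i,h_i$, with $x=\tilde\la(h_i)$, $U=V_l$,
and $V=\bigotimes_{j\ne l}V_j$. The difference
$\nabla_l(\tilde\la)-d_i(\sigma+\frac x2h_i\otimes1)$ does not change
when $\tilde\la$ is replaced by $s_i\tilde\la$. By (\ref{cobr}) it
commutes with $e_i,f_i,h_i$, and hence with $\A_{s_i}(\tilde\la)$.
The theorem follows.
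\end{proof}

\section{The dynamical difference equations}

\subsection{The operators $K_i(\la)$}

We recall how the equations are defined in \cite{EV}, Section 9. Let
$\omega_i^\vee$ be the fundamental coweights of $\g$, and $t_i$ the
corresponding translations in the extended affine Weyl group. Thus
$t_i$ preserves $k$ and replaces $\la$ by $\la+\kappa\omega_i^\vee$.
Write $t_i=\pi_iw_i$, where $\pi_i$ is an automorphism of the affine
Dynkin diagram and $w_i$ lies in the affine Weyl group. The $\pi_i$
commute, and the length of $t_it_j$ is the sum of the lengths of $t_i$
and $t_j$, since the coweights are dominant.

The definition involves invertible operators $\Pi_i$ on each $V_l$.
They are matrices of Laurent polynomials in a root of $z_l$, they take
vectors of weight $\tilde\nu$ to vectors of weight $\pi_i\tilde\nu$,
and for every vertex $p$
\begin{equation}\label{Pi}
\Pi_ie_p\Pi_i^{-1}=c_{ip}\,e_{\pi_i(p)},\qquad
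\Pi_if_p\Pi_i^{-1}=c_{ip}^{-1}f_{\pi_i(p)},
\end{equation}
with constants $c_{ip}$ independent of $q$ and of $V_l$.

For $q=1$ one sets $\Pi_i=z_l^{-\omega_i^\vee}(A_{w_i}^\infty)^{-1}$,
where $A_w^\infty$ is the limit of $\A_w(\tilde\la)$ as $\la\to\infty$
in a generic direction. The stated properties then hold. Indeed, by
(\ref{A}), $\A(\infty)$ is the component $V[\nu]\to V[-\nu]$ of
$\exp(f)\exp(-e)$, so it is the usual reflection
$\exp(-e)\exp(f)\exp(-e)$. Hence conjugation by $\Pi_i$ is an
automorphism of the loop algebra which permutes the root spaces
according to $\pi_i$.

For $q\ne1$ the equations are defined when the $\bar V_l$ are
evaluation modules, that is, deformations of classical evaluation
modules which are irreducible over $U_q(\g)$. Then $\Pi_i$ is the
deformation of the classical operator which has the stated properties,
and whose determinant at $z_l=1$ is independent of $q$. These operators
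are part of the data of the equations, and we take them as given.

Let $\Pi_i$ act on $V_1\otimes\cdots\otimes V_N$ in all the factors,
and put $K_i(\la)=\Pi_i\A_{w_i}(\tilde\la)$, the level $k$ being
fixed. The {\bf dynamical difference equations} are
$$
\varphi(z_1,\dots,z_N,\la+\kappa\omega_i^\vee)=
K_i(\la)\,\varphi(z_1,\dots,z_N,\la).
$$

\subsection{Consistency and compatibility}

With Theorems \ref{main}, \ref{qKZ} and \ref{KZ} in hand, the rest of
the argument is that of \cite{EV}. We include it for completeness.

\begin{thm}[\cite{EV}]\label{holonomic}
For $q=1$ and for $q\ne1$,

(i) $K_i(\la+\kappa\omega_j^\vee)K_j(\la)=
K_j(\la+\kappa\omega_i^\vee)K_i(\la)$;

(ii) $K_i(\la)\nabla_l(\tilde\la)=\nabla_l(t_i\tilde\la)K_i(\la)$.
\end{thm}

\begin{proof}
(i) By (\ref{A}) and (\ref{Pi}),
$$
\A_{s_{\pi_j(p)}}(\pi_j\tilde\la)\,\Pi_j=
\Pi_j\,\A_{s_p}(\tilde\la)\,c_{jp}^{h_p}.
$$
Apply this along a reduced decomposition of $w_i$, move the Cartan
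factors to the left, and use Theorem \ref{main} and the additivity of
lengths. We obtain
$$
K_i(\la+\kappa\omega_j^\vee)K_j(\la)=G_{ij}\,\A_{w_{ij}}(\tilde\la),
\qquad G_{ij}=\Pi_i\Pi_j\exp(y_{ij}),
$$
where $w_{ij}=(\pi_i\pi_j)^{-1}t_it_j=w_{ji}$, and $y_{ij}$ is an
element of the Cartan subalgebra of $\g$ independent of $q$, $\la$ and
the modules. It remains to prove that $G_{ij}=G_{ji}$. These operators
act factor by factor, so we may take $N=1$.

If $q=1$, the limit $\la\to\infty$ gives
$z^{-\omega_i^\vee-\omega_j^\vee}=G_{ij}A^\infty_{w_{ij}}$, whence
$G_{ij}=G_{ji}$. If $q\ne1$, the operator $C=G_{ji}^{-1}G_{ij}$
preserves weights, so its matrix does not depend on $z$. Conjugation by
$C$ multiplies $e_p$ and $f_p$ by constants independent of $q$ and of
the module, and these equal 1 by the classical case. Thus $C$ is a
scalar by Schur's lemma. Its determinant does not depend on $q$, so $C$
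is a root of unity of bounded order, and $C=1$ by continuity.

(ii) The automorphism (\ref{Pi}) preserves the coproduct and the
canonical pairing of the positive and negative subalgebras, and $\pi_i$
preserves the form on weights. So $\Pi_i$ commutes with all $\R_{ab}$
(with all $\varrho_{ab}$, if $q=1$), and
$\Pi_i\tilde\la^{(l)}=(\pi_i\tilde\la)^{(l)}\Pi_i$. Hence
$\Pi_i\nabla_l(\tilde\la)=\nabla_l(\pi_i\tilde\la)\Pi_i$, and the claim
follows from Theorems \ref{qKZ} and \ref{KZ} with $w=w_i$.
\end{proof}

\end{document}
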